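\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\rb}{\bar r}
\newcommand{\rh}{\hat r}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Optimal transport and the maximum principle]
{Optimal transport, Ricci flow and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lott's convexity theorem for the entropy along
$\cL$-optimal transport in a Ricci flow. The proof applies the maximum
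principle and an integration by parts to a test function, and never
differentiates or regularizes the transported measures.
\end{abstract}

\maketitle

\section{Introduction}

Perelman's $\cL$-length \cite[Section 7]{Perelman} assigns a cost to a path
joining two time slices of a Ricci flow. Topping \cite{Topping} studied the
optimal transport problem for this cost. Lott \cite{Lott} then found that the
entropy, once corrected by two terms, is convex along the transport, and he
deduced from this the monotonicity of Perelman's reduced volume. The purpose
of this paper is to give a simpler proof of the convexity.

\begin{theorem}[{\cite[Theorem 1]{Lott}}] \label{thm1}
Let $g(\tau)$, $\tau \in [\tau_0,\tau_1] \subset (0,\infty)$, be a Ricci flow
in backward time on a closed connected manifold $M$ of dimension $n$. Let $c$
be a displacement interpolation for the $\cL_-$-cost, with velocity potential
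$\phi$. Then
\begin{equation} \label{1.1}
F \: = \: \cE(c(\tau)) \: + \: \int_M \phi(\tau) \, dc(\tau) \: + \:
\frac{n}{2} \log \tau
\end{equation}
is a convex function of $s = \tau^{-1/2}$, with values in $(-\infty,\infty]$.
\end{theorem}

Here $\cE(\mu) = \int_M \rho \log \rho \, \dvol$ if $\mu = \rho \, \dvol$, for
the volume density of $g(\tau)$, and $\cE(\mu) = \infty$ if $\mu$ has no
density. The other terms are defined in Section \ref{section2}. In
\cite{Lott} the measures $c(\tau_0)$ and $c(\tau_1)$ are taken to be
absolutely continuous. As in \cite{Flaim-Hupp}, this assumption will not be
needed.

We know of two earlier approaches to Theorem \ref{thm1}. The Lagrangian one
\cite{Lott,Topping}, also followed in \cite{Brendle,Huang}, computes the
density of $c(\tau)$. It rests on the almost everywhere second
differentiability of the potential, a Jacobian equation for the nonsmooth
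transport map, and a curvature computation with $\cL$-Jacobi fields. The
Eulerian calculation in \cite[Section 6]{Lott} avoids these but applies only
to smooth interpolations. Flaim and Hupp \cite{Flaim-Hupp} gave a heat flow
proof in full generality, as part of a list of characterizations of a
curvature condition. They prove a gradient estimate for the heat equation.
From it they derive two evolution variational inequalities, which bound the
derivative of the transport cost along the conjugate heat flow. Convexity is
then deduced on the pattern of \cite{AGS,Daneri-Savare}.

Our proof starts from the same kind of gradient estimate, and goes from there
directly to the theorem. The entropy at an intermediate time is a supremum
over test functions $f$. To bound it, we need test functions $f_0$ and $f_1$
at the two end times whose exponentials have no more mass than $e^f$, and
which dominate $f$, in a suitable sense, along the trajectories of the
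transport. We get each $f_i$, up to a small error, by solving one linear
parabolic equation. The bound on the mass is an integration by parts, and the
domination is the chain rule combined with the gradient estimate. Thus there
are no Jacobi fields, no second derivatives of $\phi$, no evolution of
measures by heat flow, and no derivatives of the entropy or of the transport
cost.

The individual steps have precedents. Proposition \ref{prop1} is the gradient
estimate of \cite{Flaim-Hupp} with a different choice of coefficient, and we
claim no novelty for it. Proposition \ref{prop2} is a form of the integral
maximum principle of Gaffney, Davies and Grigor'yan \cite{Davies,Grigoryan};
see \cite{Zhu} for Davies' method under Ricci flow. Proposition \ref{prop3} is
an analog of the log-Harnack inequality \cite{Bobkov-Gentil-Ledoux,Wang}. It
is proved by the usual interpolation along a curve \cite{Kuwada,Wang}, and is
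a viscous variant of the preservation of Hamilton-Jacobi inequalities in
\cite{Flaim-Hupp}. On a static manifold, the log-Harnack inequality was used
to bound the entropy of a heat flow in
\cite{Bakry-Gentil-Ledoux,Bobkov-Gentil-Ledoux}. Running the heat flow for a
time that varies linearly along the curve, and averaging the two resulting
inequalities, are ideas of Daneri and Savar\'e \cite{Daneri-Savare}. What
appears to be new is the construction of $f_0$ and $f_1$, and the observation
that Propositions \ref{prop2} and \ref{prop3} together give the convexity.

The paper is arranged as follows. Section \ref{section2} recalls the transport
problem. Section \ref{section3} contains the gradient estimate. In Section
\ref{section4} we construct the functions $f_i$, and in Section \ref{section5}
we prove Theorem \ref{thm1}.

Besides the existence of $c$ and $\phi$, we take three general facts as known.
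The first is Rademacher's theorem. The second is the basic theory of a linear
parabolic equation with smooth coefficients on a closed manifold: continuous
initial data give a unique solution, which is continuous up to the initial
time, is smooth afterwards, and obeys the maximum principle. The third is the
variational formula \cite[Lemma 1.4.3]{Dupuis-Ellis}
\begin{equation} \label{1.2}
\cE(\mu) \: = \: \sup_{f \in C(M)} \left( \int_M f \, d\mu \: - \:
\log \int_M e^f \, \dvol \right),
\end{equation}
which holds for every Borel probability measure $\mu$ on $M$.

\section{Displacement interpolation} \label{section2}

In this section we define $c$ and $\phi$, and record the first-order
properties of $\phi$ that will be used.

We take $r = \sqrt{\tau}$ as the time variable from now on, and write $g(r)$,
$c(r)$, $\phi(r)$ and $r_i = \sqrt{\tau_i}$. A dot denotes $d/dr$. The Ricci
flow equation $\partial_\tau g = 2 \Ric$ gives
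\begin{equation} \label{2.1}
\partial_r g \: = \: 4r \Ric, \qquad
\partial_r \dvol \: = \: 2rR \, \dvol,
\end{equation}
where $R$ is the scalar curvature. The $\cL_-$-length of a curve $\gamma$ is
\begin{equation} \label{2.2}
\cL_-(\gamma) \: = \: \frac12 \int \sqrt{\tau} \left(
\Big| \frac{d\gamma}{d\tau} \Big|^2 + R \right) d\tau \: = \:
\int \left( \frac14 |\dot\gamma|^2 + r^2 R \right) dr.
\end{equation}
The cost $L_-^{r',r''}(x',x'')$ is the minimum of $\cL_-$ over curves from
$x'$ at time $r'$ to $x''$ at time $r''$.

A displacement interpolation is a family $c(r)$, $r \in [r_0,r_1]$, of the
following form. There is a probability measure $\Pi$ on $\cL_-$-minimizing
curves $\gamma : [r_0,r_1] \to M$ under which $\gamma(r)$ has law $c(r)$, and
$(\gamma(r_0),\gamma(r_1))$ is an optimal coupling for the cost
$L_-^{r_0,r_1}$. By \cite[Theorem 7.21]{Villani}, these are exactly the
action-minimizing curves of measures considered in \cite{Lott}.

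For $\psi_0 \in C(M)$, put $\psi(\cdot,r_0) = \psi_0$ and
\begin{equation} \label{2.3}
\psi(x,r) \: = \: \inf_{x_0 \in M} \left( \psi_0(x_0) +
L_-^{r_0,r}(x_0,x) \right), \qquad r \in (r_0,r_1].
\end{equation}
By Kantorovich duality \cite[Theorem 5.10]{Villani}, one can choose $\psi_0$
so that
\begin{equation} \label{2.4}
\psi(\gamma(r_1),r_1) - \psi(\gamma(r_0),r_0) \: = \: \cL_-(\gamma)
\qquad \text{for $\Pi$-almost all } \gamma.
\end{equation}
Fix any such $\psi_0$. The velocity potential is $\phi = \psi / r$.

\begin{remark}
This is the function $\phi$ of \cite[(6.15) and (7.1)]{Lott}, for which
$d\gamma/d\tau = \nabla \phi$. The factor $2\sqrt{\tau}$ in
\cite[(7.1)]{Lott} goes with Perelman's normalization of the length, which is
twice (\ref{2.2}).
\end{remark}

The next lemma is standard; compare \cite{Bernard-Buffoni}.

\begin{lemma} \label{lem1}
The function $\psi$ is continuous on $M \times [r_0,r_1]$ and locally
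Lipschitz on $M \times (r_0,r_1)$. Almost everywhere,
\begin{equation} \label{2.5}
\partial_r \psi + |\nabla \psi|^2 \: \le \: r^2 R.
\end{equation}
For $\Pi$-almost all $\gamma$, and all $r$,
\begin{equation} \label{2.6}
\frac{d}{dr} \, \psi(\gamma(r),r) \: = \: \frac14 |\dot\gamma|^2 + r^2 R.
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ be the distance of a fixed metric on $M$. We have
$L_-^{r_0,r}(x,x) \le C(r-r_0)$ and
$L_-^{r_0,r}(x_0,x) \ge \frac{d(x_0,x)^2}{C(r-r_0)} - C(r-r_0)$, so
$\psi(r) \to \psi_0$ uniformly as $r \to r_0$. For $r \ge r_0 + \epsilon$, the
minimizers from $(x_0,r_0)$ to $(x,r)$ have bounded length $\cL_-$. They then
have bounded speed, since the Euler-Lagrange equation gives
$\big| \frac{d}{dr} |\dot\gamma|^2 \big| \le C(1+|\dot\gamma|^2)$. If
$\delta = d(x,x') + |r-r'|$ is small, follow such a minimizer until time
$r - 2\delta$ and then go to $(x',r')$ at bounded speed. This changes $\cL_-$
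by $O(\delta)$, uniformly in $x_0$. Hence $\psi$ is Lipschitz for
$r \ge r_0 + \epsilon$.

Concatenating curves in (\ref{2.3}) shows that for any smooth curve $\gamma$,
\begin{equation} \label{2.7}
\psi(\gamma(r''),r'') - \psi(\gamma(r'),r') \: \le \:
\cL_- \big( \gamma|_{[r',r'']} \big).
\end{equation}
At a point where $\psi$ is differentiable, a curve with
$\dot\gamma = 2 \nabla \psi$ gives (\ref{2.5}). If $\gamma$ satisfies
(\ref{2.4}) then (\ref{2.7}) is an equality on $[r_0,r_1]$, and so on every
subinterval. This gives (\ref{2.6}).
\end{proof}

We call a smooth curve satisfying (\ref{2.6}) a \emph{trajectory}. Nothing
about $\psi$ beyond Lemma \ref{lem1} will be used.

\section{A gradient estimate} \label{section3}

In this section we make the only curvature computation of the paper.

Put $\Box = \partial_r + 2r\Delta = 2r(\partial_\tau + \Delta)$. The equation
$\Box u = 0$ is the ordinary heat equation along the Ricci flow, and is solved
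in the direction of decreasing $r$. For $r' \le r''$, let $P_{r',r''} f$ be
the value at time $r'$ of the solution with $u(r'') = f$. For smooth $f$,
\begin{equation} \label{3.1}
\partial_{r'} P_{r',r''} f \: = \: - 2r' \Delta P_{r',r''} f, \qquad
\partial_{r''} P_{r',r''} f \: = \: P_{r',r''} (2r'' \Delta f).
\end{equation}
Here and below, geometric quantities applied to $f$ are taken at time $r''$,
and those applied to $P_{r',r''} f$ are taken at time $r'$. For $a \in \R$,
put
\begin{equation} \label{3.2}
Q_a(f) \: = \: |\nabla f|^2 - 2a \Delta f - a^2 R.
\end{equation}

\begin{proposition} \label{prop1}
Let $r' < r''$ and $a', a'' \in \R$, and put $k = (a''-a')/(r''-r')$. Then for
$f \in C^\infty(M)$,
\begin{equation} \label{3.3}
Q_{a'}(P_{r',r''} f) \: \le \: P_{r',r''} \, Q_{a''}(f) \: + \:
\frac{nk^2}{4} \log \frac{r''}{r'}.
\end{equation}
\end{proposition}

\begin{proof}
Put $u(r) = P_{r,r''} f$ and $a(r) = a' + k(r-r')$. The Bochner formula and
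the standard evolution equations
$\partial_\tau \Delta = -2 \langle \Ric, \Hess \cdot \, \rangle$ and
$\partial_\tau R = -\Delta R - 2|\Ric|^2$ give
\begin{equation} \label{3.4}
\Box |\nabla u|^2 = 4r |\Hess u|^2, \qquad
\Box \Delta u = -4r \langle \Ric, \Hess u \rangle, \qquad
\Box R = -4r |\Ric|^2.
\end{equation}
Hence, with $A = \Hess u + a \Ric$,
\begin{equation} \label{3.5}
\Box \left( Q_a(u) + \frac{nk^2}{4} \log r \right) \: = \:
4r |A|^2 - 2k \Tr A + \frac{nk^2}{4r} \: = \:
4r \left| A - \frac{k}{4r} \, g \right|^2 \: \ge \: 0.
\end{equation}
The maximum principle now gives (\ref{3.3}).
\end{proof}

\section{A viscous Hamilton-Jacobi equation} \label{section4}

In this section we carry a test function from an intermediate time to one of
the end times, and prove two estimates for the result.

Fix $\rb \in (r_0,r_1)$, $f \in C(M)$, $h \in (0, \rb - r_0)$ and
$i \in \{0,1\}$. Let $I$ be the open interval between $r_i$ and $\rb$. Put
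\begin{equation} \label{4.1}
\lambda \: = \: \frac{h \, r_i}{\rb - r_i}, \qquad
\kappa \: = \: 1 - \frac{\lambda}{r_i}, \qquad
\rh \: = \: \kappa r + \lambda \: = \: r - h \, \frac{r - r_i}{\rb - r_i}.
\end{equation}
Thus $\rh$ is the affine function of $r$ that equals $r_i$ at $r = r_i$ and
$\rb - h$ at $r = \rb$. On $I$ we have $r_0 < \rh < r$. Since $\lambda$ has
the sign of $\rb - r_i$, the operations $\lambda \int_{r_i}^{\rb} dr$ and
$\lambda^{-1} \int_{r_i}^{\rb} dr$ preserve inequalities. This lets us treat
both values of $i$ at once.

Let $\chi$ be the solution on $M \times \overline{I}$ of
\begin{equation} \label{4.2}
\partial_r \chi + 2\lambda \Delta \chi + |\nabla \chi|^2 \: = \:
(r-\lambda)^2 R, \qquad \chi(\rb) \: = \: \psi(\rb) + \lambda f.
\end{equation}
To see that it exists, put $w = e^{\chi/(2\lambda)}$. The equation becomes
$\partial_r w + 2\lambda \Delta w = \frac{(r-\lambda)^2}{2\lambda} R w$, which
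is linear, and is parabolic in the direction from $\rb$ to $r_i$ because of
the sign of $\lambda$. Its solution stays positive. Hence $\chi$ is continuous
on $M \times \overline{I}$ and smooth on $M \times I$. Put
\begin{equation} \label{4.3}
v \: = \: \frac{\chi - \psi}{\lambda}, \qquad f_i \: = \: v(r_i),
\end{equation}
so that $v(\rb) = f$ and $f_i \in C(M)$.

The first estimate controls the mass of $e^{f_i}$. Let $K$ be the maximum of
$|R|$ on $M \times [r_0,r_1]$.

\begin{proposition} \label{prop2}
We have
\begin{equation} \label{4.4}
\log \int_M e^{f_i} \, \dvol_{g(r_i)} \: \le \:
\log \int_M e^{f} \, \dvol_{g(\rb)} \: + \: K r_i h.
\end{equation}
\end{proposition}

\begin{proof}
The function $Z(r) = \int_M e^{v} \, \dvol$ is continuous on $\overline{I}$
and locally Lipschitz on $I$. For almost all $r$, equations (\ref{2.1}),
(\ref{2.5}) and (\ref{4.2}) give
\begin{align} \label{4.5}
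\lambda \dot Z \: & = \: \int_M \left( \partial_r \chi - \partial_r \psi
+ 2\lambda r R \right) e^v \, \dvol \\
& \ge \: \int_M \left( -2\lambda \Delta \chi - |\nabla \chi|^2 +
|\nabla \psi|^2 + \lambda^2 R \right) e^v \, \dvol \notag \\
& = \: \int_M \left( |\nabla \chi - \nabla \psi|^2 + \lambda^2 R \right)
e^v \, \dvol \: \ge \: - \lambda^2 K Z. \notag
\end{align}
In the last line we integrated the Laplacian by parts, using
$\lambda \nabla v = \nabla \chi - \nabla \psi$. Thus
$\lambda^{-1} \frac{d}{dr} \log Z \ge -K$. Applying
$\lambda \int_{r_i}^{\rb} dr$ gives
$\log Z(\rb) - \log Z(r_i) \ge -K \lambda (\rb - r_i) = -K r_i h$.
\end{proof}

The second estimate will compare $f$ with $f_i$ along a trajectory $\gamma$.
For $r \in \overline{I}$, put
\begin{equation} \label{4.6}
u(r) \: = \: P_{\rh,r} \, \chi(r), \qquad
G(r) \: = \: u(\gamma(\rh),r) - \kappa \, \psi(\gamma(\rh),\rh).
\end{equation}
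Then $G$ is continuous on $\overline{I}$ and smooth on $I$.

\begin{proposition} \label{prop3}
On $I$ we have
\begin{equation} \label{4.7}
\dot G \: \le \: \eta, \qquad \text{where} \quad
\eta(r) \: = \: \frac{n(1+\kappa)^2}{4} \log \frac{r}{\rh}.
\end{equation}
\end{proposition}

\begin{proof}
Equation (\ref{4.2}) says that $\Box \chi = - Q_{r-\lambda}(\chi)$. By
(\ref{3.1}),
\begin{equation} \label{4.8}
\partial_r u \: = \: -2\kappa\rh \, \Delta u \: - \:
P_{\rh,r} \, Q_{r-\lambda}(\chi).
\end{equation}
Apply Proposition \ref{prop1} on $[\rh,r]$ with $a' = \kappa \rh$ and
$a'' = r - \lambda$. As $\lambda = \rh - \kappa r$, we have
$a'' - a' = (1+\kappa)(r - \rh)$, so $k = 1 + \kappa$. We obtain
\begin{equation} \label{4.9}
\partial_r u \: \le \: -2\kappa\rh \, \Delta u - Q_{\kappa\rh}(u) + \eta
\: = \: - |\nabla u|^2 + \kappa^2 \rh^2 R + \eta,
\end{equation}
where the metric is $g(\rh)$. Together with (\ref{2.6}), this gives
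\begin{equation} \label{4.10}
\dot G \: = \: \partial_r u + \kappa \langle \nabla u, \dot\gamma \rangle
- \kappa^2 \left( \frac14 |\dot\gamma|^2 + \rh^2 R \right)
\: \le \: - \left| \nabla u - \frac{\kappa}{2} \dot\gamma \right|^2 + \eta,
\end{equation}
with $\dot\gamma$ evaluated at $\rh$.
\end{proof}

\begin{remark}
The following formal observation motivates (\ref{4.2}) but is not used. If
$\psi$ were a smooth solution of the Hamilton-Jacobi equation, then as
$\lambda \to 0$ the equation for $v$ would say that $e^v \dvol$ is carried
along by the trajectories. Thus $f_i$ stands in for $f$ composed with the
transport map, plus the logarithm of the Jacobian of that map.
\end{remark}

\section{Convexity of the entropy} \label{section5}

In this section we average the estimates for $i = 0$ and $i = 1$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Given $\rb \in (r_0,r_1)$, define $\theta_0, \theta_1 > 0$ by
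\begin{equation} \label{5.1}
\theta_0 + \theta_1 \: = \: 1, \qquad
\frac{\theta_0}{r_0} + \frac{\theta_1}{r_1} \: = \: \frac{1}{\rb}.
\end{equation}
The conclusions of Lemma \ref{lem1} pass to subintervals of $[r_0,r_1]$. Since
$s = 1/r$, it is therefore enough to prove that
\begin{equation} \label{5.2}
F(\rb) \: \le \: \theta_0 F(r_0) + \theta_1 F(r_1).
\end{equation}

Take $f \in C(M)$, a small $h > 0$ and a trajectory $\gamma$. Write
\begin{equation} \label{5.3}
P = P_{\rb-h,\rb}, \qquad y = \gamma(\rb-h), \qquad
D = (P\psi(\rb))(y) - \psi(y,\rb-h).
\end{equation}
These do not depend on $i$. For each $i$, use the construction of Section
\ref{section4}. As $1 - \kappa = \lambda / r_i$ and
$\lambda^{-1} = h^{-1}(\rb/r_i - 1)$, the endpoint values of $G$ are given by
\begin{align} \label{5.4}
\lambda^{-1} G(r_i) \: & = \: f_i(\gamma(r_i)) + \phi(\gamma(r_i),r_i), \\
\lambda^{-1} G(\rb) \: & = \: (Pf)(y) + \frac{\psi(y,\rb-h)}{r_i} +
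\frac{D}{h} \left( \frac{\rb}{r_i} - 1 \right). \notag
\end{align}
Next, $\rh / r = 1 - \lambda (1/r_i - 1/r)$ and $\kappa = 1 + O(h)$, so
$\lambda^{-1} \eta = n(1/r_i - 1/r) + O(h)$. Applying
$\lambda^{-1} \int_{r_i}^{\rb} dr$ to (\ref{4.7}) gives
\begin{equation} \label{5.5}
\lambda^{-1} G(\rb) + n \log \rb \: \le \: \lambda^{-1} G(r_i) + n \log r_i
+ n \left( \frac{\rb}{r_i} - 1 \right) + O(h),
\end{equation}
where the error term does not depend on $\gamma$.

Multiply (\ref{5.5}) by $\theta_i$ and sum over $i$. By (\ref{5.1}), the terms
containing $\rb/r_i - 1$ cancel. In particular $D/h$, for which we have no
estimate, drops out. What remains is
\begin{equation} \label{5.6}
(Pf)(y) + \frac{\psi(y,\rb-h)}{\rb} + n \log \rb \: \le \:
\sum_{i=0}^1 \theta_i \Big( f_i(\gamma(r_i)) + \phi(\gamma(r_i),r_i) +
n \log r_i \Big) + O(h).
\end{equation}

Now integrate with respect to $\Pi$. By (\ref{1.2}) and Proposition
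\ref{prop2},
\begin{equation} \label{5.7}
\int_M f_i \, dc(r_i) \: \le \: \cE(c(r_i)) +
\log \int_M e^f \, \dvol_{g(\rb)} + O(h).
\end{equation}
As $h \to 0$, the left-hand side of (\ref{5.6}) converges boundedly to
$f(\gamma(\rb)) + \phi(\gamma(\rb),\rb) + n \log \rb$. Since
$n \log r = \frac{n}{2} \log \tau$, we conclude that
\begin{equation} \label{5.8}
\int_M f \, dc(\rb) - \log \int_M e^f \, \dvol_{g(\rb)} +
\int_M \phi(\rb) \, dc(\rb) + n \log \rb \: \le \:
\theta_0 F(r_0) + \theta_1 F(r_1).
\end{equation}
Taking the supremum over $f$ and using (\ref{1.2}) gives (\ref{5.2}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e,
Bakry-\'Emery curvature-dimension condition and Riemannian Ricci curvature
bounds, Ann. Probab. 43 (2015), 339--404.

\bibitem{Bakry-Gentil-Ledoux} D. Bakry, I. Gentil and M. Ledoux,
On Harnack inequalities and optimal transportation,
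Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 705--727.

\bibitem{Bernard-Buffoni} P. Bernard and B. Buffoni,
Optimal mass transportation and Mather theory,
J. Eur. Math. Soc. 9 (2007), 85--121.

\bibitem{Bobkov-Gentil-Ledoux} S. Bobkov, I. Gentil and M. Ledoux,
Hypercontractivity of Hamilton-Jacobi equations,
J. Math. Pures Appl. 80 (2001), 669--696.

\bibitem{Brendle} S. Brendle,
A Pr\'ekopa-Leindler-type inequality for Ricci flow, arXiv:0907.3726.

\bibitem{Daneri-Savare} S. Daneri and G. Savar\'e,
Eulerian calculus for the displacement convexity in the Wasserstein distance,
SIAM J. Math. Anal. 40 (2008), 1104--1122.

\bibitem{Davies} E. B. Davies,
Heat kernel bounds, conservation of probability and the Feller property,
J. Anal. Math. 58 (1992), 99--119.

\bibitem{Dupuis-Ellis} P. Dupuis and R. Ellis,
\emph{A weak convergence approach to the theory of large deviations},
Wiley, New York, 1997.

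\bibitem{Flaim-Hupp} M. Flaim and E. Hupp,
On a parabolic curvature lower bound generalizing Ricci flows,
arXiv:2507.05032.

\bibitem{Grigoryan} A. Grigor'yan,
Integral maximum principle and its applications,
Proc. Roy. Soc. Edinburgh Sect. A 124 (1994), 353--362.

\bibitem{Huang} H. Huang,
Optimal transportation and monotonic quantities on evolving manifolds,
arXiv:0908.3293.

\bibitem{Kuwada} K. Kuwada,
Duality on gradient estimates and Wasserstein controls,
J. Funct. Anal. 258 (2010), 3758--3774.

\bibitem{Lott} J. Lott,
Optimal transport and Perelman's reduced volume,
Calc. Var. Partial Differential Equations 36 (2009), 49--84.

\bibitem{Perelman} G. Perelman,
The entropy formula for the Ricci flow and its geometric applications,
arXiv:math/0211159.

\bibitem{Topping} P. Topping,
$\cL$-optimal transportation for Ricci flow,
J. Reine Angew. Math. 636 (2009), 93--122.

\bibitem{Villani} C. Villani,
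\emph{Optimal transport, old and new},
Grundlehren Math. Wiss. 338, Springer, Berlin, 2009.

\bibitem{Wang} F.-Y. Wang,
Harnack inequalities on manifolds with boundary and applications,
J. Math. Pures Appl. 94 (2010), 304--321.

\bibitem{Zhu} M. Zhu,
Davies type estimate and the heat kernel bound under the Ricci flow,
arXiv:1311.5950.

\end{thebibliography}

\end{document}
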